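\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Zt}{\mathbb{Z}_3}
\newcommand{\blank}{\sqcup}
\newcommand{\win}[2]{#1\langle #2\rangle}
\newcommand{\Rmin}{R_{\textsc{min}}}
\newcommand{\Rmax}{R_{\textsc{max}}}

\begin{document}
\title{A short proof that reconfiguration is hard\\ on graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\sloppy

\begin{abstract}
Mouawad, Nishimura, Raman, and Wrochna proved that the reconfiguration
versions of \textsc{Vertex Cover}, \textsc{Feedback Vertex Set},
\textsc{Odd Cycle Transversal}, and the three complementary problems are
PSPACE-complete on graphs of bounded treewidth, and even of bounded bandwidth.
Their proof passes through two string rewriting systems and a reconfiguration
problem on words. We give a short proof that turns a Turing machine directly
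into a graph. The graph stores three copies of the tape and a pointer to one of
them. The copy under the pointer cannot change, and the pointer can only move
between copies that are one step of the machine apart. We also reprove the
accompanying meta-theorem for monadic second-order logic (MSOL), with a formula
whose size is linear, rather than exponential, in the number of steps allowed.
\end{abstract}

\section{Introduction}
In a {\em reconfiguration problem} we are given two solutions to an instance of
a combinatorial problem, and must decide whether small changes lead from the
first to the second through solutions only~\cite{GKMP09,HD05,IDHPSUU11}. When
solutions are sets of vertices, a change adds or deletes a vertex, a threshold
$k$ restricts the size of the sets, and a bound $\ell$ restricts the number of
changes.

Many such problems are PSPACE-complete, and Bonsma~\cite{B12} asked what happens
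on graphs of bounded treewidth. Mouawad et al.~\cite{MNRW14} and
Wrochna~\cite{W18} showed that hardness persists, even when the bandwidth is
bounded. The theorem of~\cite{MNRW14} covers the reconfiguration versions of
\textsc{Vertex Cover (VC-R)}, \textsc{Feedback Vertex Set (FVS-R)},
\textsc{Odd Cycle Transversal (OCT-R)}, \textsc{Independent Set (IS-R)},
\textsc{Induced Forest (IF-R)}, and \textsc{Induced Bipartite Subgraph (IBS-R)}.
Van der Zanden~\cite{Z15} built on Wrochna's result to obtain hardness on planar
graphs of bounded bandwidth. Recently, Abbas et al.~\cite{AHMS26} proved that
reconfiguring independent sets is NP-hard already at treewidth four.

The proof in~\cite{MNRW14,W18}, the simplest we know of, is a chain of four
reductions. A Turing machine becomes a Thue system, then a Thue system whose
rules change one symbol each, then an instance of
\textsc{$H$-Word Reconfiguration}, and finally a graph. Most of the work lies in
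the two middle reductions. Each introduces auxiliary symbols for half-finished
rewriting steps, and each needs a decoding map and a case analysis to show that
these symbols cannot be misused anywhere on the tape.

In Section~\ref{sec-hardness}, we replace this chain by a single reduction in
which nothing half-finished ever has to be decoded. We keep three copies of the
tape, and a pointer selects a copy that is forced to be complete. The next
configuration is written on another copy, the pointer moves there, and the old
copy is erased. Soundness has just two cases: either the pointer stays and the
selected word does not change, or the pointer moves and the selected word
changes by one step of the machine. We obtain the theorem for all six problems,
for bounded bandwidth, and for sequences of unrestricted length. The only
outside facts used are the existence of a PSPACE-complete language and Savitch's
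theorem. The hardness of \textsc{$H$-Word Reconfiguration} comes out as a
corollary.

Several ingredients are borrowed. Describing a step of a machine by local
windows goes back to Cook~\cite{C71}, and the observation that a deterministic
machine may safely be run backwards is due to Lewis and
Papadimitriou~\cite{LP82}. From~\cite{MNRW14,W18} we take the use of overlapping
tuples and of one clique per variable, and from~\cite{MNRSS13,MNRW14} the
replacement of edges by triangles. Counting time modulo three is a classical
device for asynchronous cellular automata~\cite{N74,N04}. Closest to our pointer
is a construction of Karthik and Manurangsi for hardness of approximation
(see~\cite{GKMRW}), in which a selector decides which of four copies of an
assignment may be rewritten. That selector takes part in every constraint. Our
pointer touches only the first cell of each copy, and the constraints between
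neighboring windows pass its effect along the tape. This is what keeps the
bandwidth bounded.

In Section~\ref{sec-meta}, we turn to the other general result of~\cite{MNRW14}:
reconfiguration of MSOL-definable sets is fixed-parameter tractable when
parameterized by $\ell$ plus the treewidth. We still apply Courcelle's theorem,
but no longer enumerate the up to $2^\ell$ patterns of additions and deletions.

\section{Preliminaries}\label{sec-prelim}
Graphs are finite, simple, and undirected. A {\em vertex-subset problem} $Q$
declares certain subsets of $V(G)$ to be {\em feasible}. The nodes of
$\Rmin(G,k)$ are the feasible sets of size at most $k$, and the nodes of
$\Rmax(G,k)$ are the feasible sets of size at least $k$. In both graphs, $S$ and
$S'$ are adjacent when $|S \Delta S'| = 1$.

\begin{definition}
An instance of \textsc{$Q$-Min-R} is a tuple $(G,S_s,S_t,k,\ell)$, where $S_s$
and $S_t$ are nodes of $\Rmin(G,k)$ and $\ell$ is written in binary. It is a
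yes-instance if $S_s$ and $S_t$ are at distance at most $\ell$ in $\Rmin(G,k)$.
The problem \textsc{$Q$-Max-R} is defined likewise with $\Rmax(G,k)$.
\end{definition}

Choosing $\ell \geq 2^{|V(G)|}$ asks for a path of any length. The problems
\textsc{VC-R}, \textsc{FVS-R}, and \textsc{OCT-R} are the cases of
\textsc{$Q$-Min-R} in which $S$ is feasible when $G - S$ is edgeless, a forest,
and bipartite, respectively. The problems \textsc{IS-R}, \textsc{IF-R}, and
\textsc{IBS-R} are the cases of \textsc{$Q$-Max-R} with the same three
conditions on $G[S]$. Replacing every set $S$ by $V(G) \setminus S$, and $k$ by
$|V(G)| - k$, turns each problem of one list into its counterpart in the other
without changing $G$ or $\ell$. We call this {\em complementation}.

A graph has {\em bandwidth} at most $b$ if its vertices can be numbered
$1,2,\dots$ so that the numbers of adjacent vertices differ by at most $b$. The
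sets of $b+1$ consecutive vertices then form a tree decomposition, so the
treewidth $tw(G)$ is also at most $b$. Suppose that $V(G)$ is partitioned into
{\em columns} $C_0,\dots,C_n$ of size at most $c$, and that every edge lies
within a column or joins two consecutive columns. Numbering the vertices column
by column shows that the bandwidth is at most $2c$.

Proofs appear in the main text, except that of the corollary marked with a star,
which is given in the appendix and is not used elsewhere.

\section{PSPACE-completeness}\label{sec-hardness}
Fix a deterministic one-tape Turing machine $M$ that decides a PSPACE-complete
language in polynomial space. On input $x$, its head stays within cells
$1,\dots,n$, where $n \geq |x| + 2$ is given by a fixed polynomial in $|x|$. As
usual, we may assume that $M$ accepts by erasing the tape, returning to cell
$1$, and idling there forever in a special state, and that it rejects by idling
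in a different state.

We write a configuration as a word $w_1 \cdots w_n$ over a fixed alphabet
$\Gamma$. A letter records the symbol in a cell and, if the head is on that
cell, the state. For any $w \in \Gamma^n$, let $w_0$ and $w_{n+1}$ be the blank
symbol $\blank$, and call $\win{w}{i} = w_{i-1} w_i w_{i+1}$ the $i^{th}$
{\em window} of $w$, for $1 \leq i \leq n$. Since the head moves by at most one
cell, the next letter in a cell is determined by its window, through a function
$f : \Gamma^3 \to \Gamma$ that depends only on $M$. (On triples with several
heads, $f$ is arbitrary.) Thus the map
$$F : \Gamma^n \to \Gamma^n, \qquad
F(w) = f(\win{w}{1}) \, f(\win{w}{2}) \cdots f(\win{w}{n}),$$
sends each configuration in the run of $M$ on $x$ to the next one.

Let $y$ be the initial configuration and $z$ the accepting one, so $F(z) = z$.
Call a word $w \in \Gamma^n$ {\em good} if $F^m(w) = z$ for some $m \geq 0$.
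Then $M$ accepts $x$ if and only if $y$ is good. Moreover, any word $w$ is good
if and only if $F(w)$ is good.

The following objects will be the maximum independent sets of our graph. Here
$W_i$ is the set of all possible $i^{th}$ windows. That is, $W_i = \Gamma^3$,
except that triples in $W_1$ begin with $\blank$ and triples in $W_n$ end with
$\blank$. The new symbol $\bot$ marks an empty entry.

\begin{definition}\label{def-table}
A {\em table} $T$ consists of a {\em pointer} $r \in \Zt$ and an {\em entry}
$T[j,i] \in W_i \cup \{\bot\}$ for each row $j \in \Zt$ and column
$i \in \{1,\dots,n\}$. It is {\em valid} if, for all $j$ and $i$:
\begin{enumerate}[label=(\arabic*),topsep=2pt,leftmargin=*]
\item $T[r,1]$ is a window;
\item if $T[j,i]$ is a window and $i < n$, then $T[j,i+1]$ is a window that
begins with the last two letters of $T[j,i]$; and
\item if $T[j,i]$ and $T[j+1,i]$ are both windows, then the middle letter of
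$T[j+1,i]$ is $f(T[j,i])$.
\end{enumerate}
A {\em move} turns one valid table into another by changing either the pointer
or a single entry.
\end{definition}

A row {\em spells} $w$ if its entries are $\win{w}{1},\dots,\win{w}{n}$. Let
$T_{r,w}$ be the table with pointer $r$ in which row $r$ spells $w$ and all
other entries are $\bot$. This table is valid. We first show that moves can
follow the machine, and then that they cannot cheat.

\begin{lemma}\label{lem-forward}
For all $r \in \Zt$ and $w \in \Gamma^n$, a sequence of moves leads from
$T_{r,w}$ to $T_{r+1,F(w)}$.
\end{lemma}

\begin{proof}
Let $u = F(w)$. Write the windows of $u$ into row $r+1$ from right to left:
$$\begin{array}{r@{\ \ }|@{\ \ }c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\text{pointer} \to r & \win{w}{1} & \cdots & \win{w}{i-1} & \win{w}{i} & \cdots & \win{w}{n}\\
r+1 & \bot & \cdots & \bot & \win{u}{i} & \cdots & \win{u}{n}\\
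r+2 & \bot & \cdots & \bot & \bot & \cdots & \bot
\end{array}$$
Then set the pointer to $r+1$, and erase row $r$ from left to right.

The row under the pointer is always full, which gives (1). Every row consists of
some empty entries followed by the remaining windows of a single word, which
gives (2). Row $r+2$ stays empty, so (3) matters only for $j = r$, where it
holds because $u_i = f(\win{w}{i})$.
\qed
\end{proof}

\begin{lemma}\label{lem-invariant}
In a valid table $T$, the row under the pointer spells a word $w(T)$. If two
valid tables $T$ and $T'$ differ only within one column, or only in the pointer,
then $w(T)$ is good if and only if $w(T')$ is good.
\end{lemma}

\begin{proof}
By (1) and (2), the row under the pointer consists of windows, each overlapping
the next in two letters. It therefore spells the word formed by their middle
letters.

If $T$ and $T'$ differ only within one column, then $w(T)$ and $w(T')$ differ in
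at most one window. Since $n \geq 2$, every position lies in at least two
windows, and hence $w(T) = w(T')$.

Suppose they differ only in the pointer. Any two distinct elements of $\Zt$ are
consecutive, so by symmetry we may assume that $T$ has pointer $r$ and $T'$ has
pointer $r+1$. Rows $r$ and $r+1$ of their common entries spell $w(T)$ and
$w(T')$, and (3) says that $w(T') = F(w(T))$.
\qed
\end{proof}

\begin{theorem}\label{th-hardness}
For some constant $b$, each of \textsc{VC-R}, \textsc{FVS-R}, \textsc{OCT-R},
\textsc{IS-R}, \textsc{IF-R}, and \textsc{IBS-R} is PSPACE-complete on graphs of
bandwidth at most $b$, and hence on graphs of treewidth at most $b$. This
remains true when the length of the sequence is unrestricted.
\end{theorem}

\begin{proof}
A path can be guessed one step at a time while storing only the current set and
a counter, so all six problems are in PSPACE by Savitch's theorem~\cite{S70}. By
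complementation, it suffices to prove hardness for \textsc{IS-R},
\textsc{FVS-R}, and \textsc{OCT-R}.

\smallskip\noindent\textit{Independent sets.}
Given $x$, we build a graph $G$ from $3n+1$ disjoint cliques, one for the
pointer and one for each entry of a table. Each clique has a vertex for every
value that the pointer or entry can take. Conditions (1)--(3) each forbid
certain {\em pairs} of values, and we join every forbidden pair by an edge. No
independent set has more than $3n+1$ vertices, and those with exactly $3n+1$
vertices are the valid tables.

Let $C_0$ be the clique of the pointer, and let $C_i$ be the union of the three
cliques of column $i$. These sets have size at most $c = 3(|\Gamma|^3+1)$. Edges
from (3) lie within a column, and edges from (1) and (2) join consecutive
columns. So $G$ has bandwidth at most $2c$.

We output $(G, T_{0,y}, T_{0,z}, 3n, 2^{|V(G)|})$, which takes polynomial time.
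A path in $\Rmax(G,3n)$ between valid tables alternately deletes and adds a
vertex, and each deletion together with the following addition is a move.
Conversely, each move is a deletion followed by an addition. Hence we have a
yes-instance exactly when moves lead from $T_{0,y}$ to $T_{0,z}$.

If $M$ accepts $x$, then $F^m(y) = z$ for some $m$, which we may take to be a
multiple of three because $F(z) = z$. Applying Lemma~\ref{lem-forward} $m$ times
leads from $T_{0,y}$ to $T_{0,z}$. Conversely, suppose that moves lead from
$T_{0,y}$ to $T_{0,z}$. Since $z$ is good, so is $y$ by
Lemma~\ref{lem-invariant}, and $M$ accepts $x$.

\smallskip\noindent\textit{Feedback vertex sets and odd cycle transversals.}
Let $(G,S_s,S_t,k,\ell)$ be the \textsc{VC-R} instance obtained from the one
above by complementation. Form $G'$ by adding, for each edge $e$ of $G$, a
vertex $v_e$ adjacent to both ends of $e$, and keep $S_s$, $S_t$, $k$, and
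$\ell$. Put $v_e$ in the earliest column that contains an end of $e$. Each
column gains at most $2c^2$ vertices, so $G'$ has bandwidth at most
$b = 2(c + 2c^2)$.

If $S$ is a vertex cover of $G$, then in $G' - S$ the old vertices are pairwise
non-adjacent and the new ones have degree at most one. So $G' - S$ is a forest.
A path of vertex covers of $G$ is thus a path of feedback vertex sets of $G'$,
which in turn is a path of odd cycle transversals of $G'$.

For the converse, let $\pi : V(G') \to V(G)$ fix the old vertices and send each
$v_e$ to one end of $e$. An odd cycle transversal $S$ of $G'$ meets every
triangle $e \cup \{v_e\}$, so $\pi(S)$ is a vertex cover of $G$ of size at most
$|S|$. Also, $\pi$ fixes $S_s$ and $S_t$, and sends adjacent sets to equal or
adjacent sets. A path of odd cycle transversals therefore yields a path of
vertex covers that is no longer. The three instances are equivalent for every
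$\ell$, and so also for unrestricted length.
\qed
\end{proof}

The same two lemmas recover the intermediary result of~\cite{MNRW14,W18}, from
which hardness for colorings and shortest paths is derived in~\cite{W18}. For a
fixed digraph $H$, the input to \textsc{$H$-Word Reconfiguration} is a pair of
walks in $H$ of the same length, viewed as words over $V(H)$. The question is
whether changes of one symbol at a time lead from the first to the second
through walks only.

\begin{corollary}[*]\label{cor-words}
\textsc{$H$-Word Reconfiguration} is PSPACE-complete for some digraph $H$.
\end{corollary}

\section{A meta-theorem}\label{sec-meta}
Formulas of MSOL are built from adjacency, equality, and set membership, using
Boolean connectives and quantifiers over vertices and sets of vertices. A
formula $\phi(X)$ {\em defines} a vertex-subset problem if the feasible sets in
each graph $G$ are exactly the sets $S$ with $G \models \phi(S)$.

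\begin{theorem}[Courcelle~\cite{C90}, with Bodlaender~\cite{B96}]\label{th-cour}
There is a computable function $g$ such that, given an MSOL-formula
$\psi(X_1,\dots,X_s)$, a graph $G$, and sets $V_1,\dots,V_s \subseteq V(G)$, one
can decide whether $G \models \psi(V_1,\dots,V_s)$ in time
$\Oh(g(tw(G),|\psi|) \cdot |V(G)|)$.
\end{theorem}

The obstacle is that a short formula cannot say $|X| \leq k$. Instead, we hand
the formula one set of size exactly $k$, let it exchange one element of this set
per step, and require the current solution to stay inside it. The idea is akin
to the equivalence between token jumping and token addition and
removal~\cite{KMM12}.

\begin{theorem}\label{th-meta}
For a problem $Q$ defined by an MSOL-formula $\phi(X)$, both \textsc{$Q$-Min-R}
and \textsc{$Q$-Max-R} are fixed-parameter tractable with parameter
$\ell + tw(G) + |\phi|$.
\end{theorem}

\begin{proof}
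Complementation reduces the second problem to the first, once we negate each
atom $v \in X$ of $\phi$ in which $X$ is free. So consider an instance
$(G,S_s,S_t,k,\ell)$ of \textsc{$Q$-Min-R}. We may assume that $\ell \geq 1$ and
$k \leq |V(G)|$. Fix any set $B \supseteq S_s$ of exactly $k$ vertices.

Let $step(X,X')$ state that $|X \Delta X'| \leq 1$. Let $swap(Y,Y')$ state that
$Y' = Y$, or that $Y' = (Y \setminus \{u\}) \cup \{v\}$ for some $u \in Y$ and
$v \notin Y$. Both are first-order formulas of constant size. Define
$\omega(X_0,X_\ell,Y_0)$ to be
$$\exists_{X_1,\dots,X_{\ell-1}} \, \exists_{Y_1,\dots,Y_\ell}
\bigwedge_{1 \leq i \leq \ell}
\big( \phi(X_i) \wedge step(X_{i-1},X_i) \wedge swap(Y_{i-1},Y_i)
\wedge X_i \subseteq Y_i \big).$$
This formula has $\Oh(\ell \cdot |\phi|)$ symbols. By Theorem~\ref{th-cour}, it
is enough to show that $G \models \omega(S_s,S_t,B)$ exactly for yes-instances.

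If the formula holds, then every $Y_i$ has size $k$, so every $X_i$ has size at
most $k$. Dropping repetitions from $X_0,\dots,X_\ell$ gives a path of length at
most $\ell$ in $\Rmin(G,k)$.

Conversely, pad such a path to $X_0,\dots,X_\ell$ by repeating $S_t$. Starting
from $Y_0 = B$, we choose sets $Y_i \supseteq X_i$ of size $k$ in turn. If
$X_i \subseteq Y_{i-1}$, let $Y_i = Y_{i-1}$. Otherwise $X_i \setminus Y_{i-1}$
consists of the one vertex $v$ just added. As $|X_i| \leq k$, there is a vertex
$u \in Y_{i-1} \setminus X_i$, and we let
$Y_i = (Y_{i-1} \setminus \{u\}) \cup \{v\}$.
\qed
\end{proof}

\section{Conclusion}\label{sec-con}
Three copies of the tape and a pointer suffice to simulate a Turing machine by
independent sets in a graph of bounded bandwidth, with no rewriting system in
between. As in the earlier proof, the constant $b$ depends on the chosen machine
and is large. It would be interesting to know whether the pointer construction
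can be combined with gadgets like those of Abbas et al.~\cite{AHMS26} to give
PSPACE-hardness at a small explicit treewidth.

\begin{thebibliography}{10}

\bibitem{AHMS26}
H.~Abbas, H.~Hamieh, A.~E. Mouawad, and A.~Slim.
\newblock Independent set reconfiguration is hard at treewidth four, 2026.
\newblock arXiv:2611.20205.

\bibitem{B96}
H.~L. Bodlaender.
\newblock A linear-time algorithm for finding tree-decompositions of small
  treewidth.
\newblock {\em SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem{B12}
P.~Bonsma.
\newblock Rerouting shortest paths in planar graphs.
\newblock In {\em Proc. of FSTTCS}, pages 337--349, 2012.

\bibitem{C71}
S.~A. Cook.
\newblock The complexity of theorem-proving procedures.
\newblock In {\em Proc. of STOC}, pages 151--158, 1971.

\bibitem{C90}
B.~Courcelle.
\newblock The monadic second-order logic of graphs. {I}. {R}ecognizable sets of
  finite graphs.
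\newblock {\em Inf. Comput.}, 85(1):12--75, 1990.

\bibitem{GKMP09}
P.~Gopalan, P.~G. Kolaitis, E.~N. Maneva, and C.~H. Papadimitriou.
\newblock The connectivity of {B}oolean satisfiability: computational and
  structural dichotomies.
\newblock {\em SIAM J. Comput.}, 38(6):2330--2355, 2009.

\bibitem{GKMRW}
V.~Guruswami, Karthik~{C. S.}, P.~Manurangsi, X.~Ren, and K.~Wu.
\newblock On inapproximability of reconfiguration problems: {PSPACE}-hardness
  and some tight {NP}-hardness results.
\newblock arXiv:2312.17140.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
\newblock {PSPACE}-completeness of sliding-block puzzles and other problems
  through the nondeterministic constraint logic model of computation.
\newblock {\em Theor. Comput. Sci.}, 343(1--2):72--96, 2005.

\bibitem{IDHPSUU11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri,
  R.~Uehara, and Y.~Uno.
\newblock On the complexity of reconfiguration problems.
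\newblock {\em Theor. Comput. Sci.}, 412(12--14):1054--1065, 2011.

\bibitem{KMM12}
M.~Kami\'{n}ski, P.~Medvedev, and M.~Milani\v{c}.
\newblock Complexity of independent set reconfigurability problems.
\newblock {\em Theor. Comput. Sci.}, 439:9--15, 2012.

\bibitem{LP82}
H.~R. Lewis and C.~H. Papadimitriou.
\newblock Symmetric space-bounded computation.
\newblock {\em Theor. Comput. Sci.}, 19:161--187, 1982.

\bibitem{MNRSS13}
A.~E. Mouawad, N.~Nishimura, V.~Raman, N.~Simjour, and A.~Suzuki.
\newblock On the parameterized complexity of reconfiguration problems.
\newblock In {\em Proc. of IPEC}, pages 281--294, 2013.

\bibitem{MNRW14}
A.~E. Mouawad, N.~Nishimura, V.~Raman, and M.~Wrochna.
\newblock Reconfiguration over tree decompositions.
\newblock In {\em Proc. of IPEC}, 2014.
\newblock arXiv:1405.2447.

\bibitem{N74}
K.~Nakamura.
\newblock Asynchronous cellular automata and their computational ability.
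\newblock {\em Systems, Computers, Controls}, 5(5):58--66, 1974.

\bibitem{N04}
C.~L. Nehaniv.
\newblock Asynchronous automata networks can emulate any synchronous automata
  network.
\newblock {\em Int. J. Algebra Comput.}, 14(5--6):719--739, 2004.

\bibitem{S70}
W.~J. Savitch.
\newblock Relationships between nondeterministic and deterministic tape
  complexities.
\newblock {\em J. Comput. Syst. Sci.}, 4(2):177--192, 1970.

\bibitem{W18}
M.~Wrochna.
\newblock Reconfiguration in bounded bandwidth and tree-depth.
\newblock {\em J. Comput. Syst. Sci.}, 93:1--10, 2018.
\newblock arXiv:1405.0847.

\bibitem{Z15}
T.~C. van~der Zanden.
\newblock Parameterized complexity of graph constraint logic.
\newblock In {\em Proc. of IPEC}, pages 282--293, 2015.

\end{thebibliography}

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Details omitted from Section~\ref{sec-hardness}}
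\subsubsection{Proof of Corollary~\ref{cor-words}}
\begin{proof}
Membership in PSPACE follows as in Theorem~\ref{th-hardness}. For hardness, we
read a table column by column. The vertices of $H$ are the three values of the
pointer, three markers ${\vdash}$, ${\dashv}$, and $\#$, and the
{\em column symbols}. A column symbol is a triple
$\alpha = (\alpha_0,\alpha_1,\alpha_2)$ over $\Gamma^3 \cup \{\bot\}$ that
satisfies condition (3) of Definition~\ref{def-table}. For pointer values $r$
and column symbols $\alpha$ and $\beta$, the arcs are:
\begin{itemize}
\item ${\vdash} \to r$ and ${\dashv} \to \#$;
\item $r \to \alpha$, if $\alpha_r \neq \bot$ and all windows in $\alpha$ begin
with $\blank$;
\item $\alpha \to \beta$, if placing $\beta$ after $\alpha$ satisfies (2) in all
three rows; and
\item $\alpha \to {\dashv}$, if all windows in $\alpha$ end with $\blank$.
\end{itemize}
The digraph $H$ depends only on $M$. The walks with $n+4$ symbols from
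${\vdash}$ to $\#$ are exactly the words
${\vdash} \, r \, \alpha^1 \cdots \alpha^n \, {\dashv} \, \#$ in which the
pointer $r$ and the columns $\alpha^1,\dots,\alpha^n$ form a valid table.
Neither end of such a walk can be changed, because ${\vdash}$ is the only
in-neighbor of $r$ and $\#$ is the only out-neighbor of ${\dashv}$. A change of
one symbol therefore gives another valid table, which differs only in the
pointer or only within one column. Conversely, every move changes one symbol. By
Lemmas~\ref{lem-forward} and~\ref{lem-invariant}, applied as in the proof of
Theorem~\ref{th-hardness}, the walk for $T_{0,y}$ can be transformed into the
walk for $T_{0,z}$ if and only if $M$ accepts $x$.
\qed
\end{proof}

\end{document}
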